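\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\I{\mathcal{I}}
\def\om{\mathbf{\Omega}}
\def\ee{\mathbf{e}}
\def\ii{\mathrm{i}}
\def\poly{\mathrm{poly}}
\DeclareMathOperator*{\E}{E}

\begin{document}

\title[A theta formula for counting lattice points]{An explicit theta formula for counting lattice points of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\in\Z^{m\times n}$ have rank $m$ and put $d=n-m$. Lasserre and Zeron
wrote the function $h(y;z)=\sum\{z^x\,|\,x\in\N^n,\,Ax=y\}$ as a sum over bases
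of $A$, in which a basis of determinant $\pm\mu$ requires $\mu^d$ terms. We show
that each basis can be handled deterministically at cost $(Cs\log s)^d$, where
$s=2+(\log\mu)/d$, up to a factor polynomial in the input length and the
precision. This yields $h(y;z)$ to any accuracy, and the exact number of lattice
points of a polytope. The cost is at most $2^{O(d)}\mu^\varepsilon$ for every
fixed $\varepsilon>0$, and at most $(C\log 2\mu)^d$. The best earlier bounds are
linear in $\mu$, or of the form $(2+\log\mu)^{O(d\log d)}$. The main tool is an
explicit congruence between a lattice point count and a finite sum of theta
functions.\\
{\bf Keywords:} Lattice polytopes; counting; theta functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\Z^{m\times n}$ have rank $m<n$, let $y\in\Z^m$, and put $d:=n-m$. We
study the polyhedron
\[
\om(y):=\{x\in\R^n\,|\,Ax=y,\ x\geq0\},
\]
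bounded or not, through its \emph{counting function}
\begin{equation}\label{h}
h(y;z):=\sum_{x\in\om(y)\cap\Z^n}z^x ,\qquad z\in\C^n.
\end{equation}
The series converges when $\|z\|:=\max_k|z_k|<1$. For bounded $\om(y)$, the
value $h(y;1)$ is the number of lattice points.

By Brion's identity \cite{brion}, $h$ is a sum of contributions of feasible
bases. The cost of one basis depends on $d$ and on the absolute value $\mu$ of
its determinant. The main theorem of Lasserre and Zeron \cite{LZ} gives each
contribution explicitly, with a numerator of $\mu^d$ terms. Two kinds of
\emph{primal} methods do better. The signed decomposition of Barvinok
\cite{barvinok,BP} costs $(2+\log\mu)^{O(d\log d)}$ per basis; Xin and Zhang
\cite{XZ} have another decomposition that is polynomial for fixed $d$. Dynamic
programming over the Gomory group is polynomial in $d$ and $\mu$ \cite{GMZ}, and
Kasyanov, Gribanov and Malyshev \cite{KGM} recently reduced its cost for $z=1$
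to $O(d^2+d\mu)$ operations per basis. The \emph{dual} formula of Brion and
Vergne \cite{BV} averages over the $\mu$ characters of the same group, so it is
also linear in $\mu$. Finally, Dadush et al.\ \cite{dadush} avoid bases
altogether, at a cost of about $(n\max|A_{ij}|)^m$.

\medskip\noindent
{\bf Contribution:} We prove (Theorem~\ref{main}) that one basis can be handled
deterministically at cost
\begin{equation}\label{cost}
(Cs\log s)^d,\qquad s:=2+\frac{\log\mu}{d},
\end{equation}
where $C$ is an absolute constant. Here we omit a polynomial, of absolute
degree, in the input length and the precision. The result covers every $y$,
every Gaussian rational $z$ with $\|z\|<1$, and exact counting. Writing
$\mu=2^{(s-2)d}$, the costs compare as follows.
\[
\begin{array}{c|c|c|c}
\text{\cite{LZ}}&\text{\cite{barvinok,BP}}&\text{\cite{KGM}}&\text{this paper}\\ \hline
\rule{0pt}{13pt}2^{(s-2)d^2}&(sd)^{O(d\log d)}&2^{(s-2)d}&(Cs\log s)^d
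\end{array}
\]
So (\ref{cost}) is the smallest of these bounds as soon as $s$ exceeds an
absolute constant. It is at most $2^{O(d)}\mu^\varepsilon$ for every fixed
$\varepsilon>0$, and it lowers the exponent of $\log\mu$ from $O(d\log d)$ to
$d+O(1)$ (Corollary~\ref{cor}).

We use no decomposition of the cones. On the dual side, we show that the number
of points of a lattice coset in a box is congruent, modulo a small prime $\ell$,
to the integer nearest to an explicit sum of $(Cs\log s)^{d+1}\ell^2$ theta
functions (Theorem~\ref{box}). Each of them can be evaluated to high precision
in single exponential time. On the primal side, we reduce the numerators of
\cite{LZ} to such counts.

Several ingredients are borrowed. Gaussian smoothing of lattice sums is used by
Diaz and Robins \cite{DR}, and theta kernels for Dedekind-type sums by Bergeron,
Charollois and Garc\'{\i}a \cite{BCG}. Removing poles with an auxiliary prime
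goes back to Cassou-Nogu\`es \cite{CN}; see also \cite{CD}. Evaluating theta
functions by duplication is classical; see Elkies and Kieffer \cite{EK}, and
\cite{ADRS} for a use of the same identity in lattice algorithms. Our quadrature
combines Gaussian expansions as in \cite{BM} with Smolyak's sparse grids
\cite{smolyak}. Our choice of multiplier follows the theory of good lattice
points \cite{korobov,SR}.

The result has limits. The natural target is $(Cs)^d$, essentially the number of
dyadic box shapes of volume $\mu$. We miss it by the factor $(\log s)^d$, and we
prove no lower bound. For small $s$, the algorithm of \cite{KGM} is faster. The
sum over bases remains, and we evaluate $h$ at a given $z$ rather than
symbolically.

\section{Brion's decomposition}

\subsection{Notation and definitions}
We write $\N=\{0,1,\ldots\}$, $\Z_N=\{0,\ldots,N-1\}$, $\T=\R/\Z$ and
$\ee(u)=\exp(2\pi\ii u)$. The distance from $u$ to $\Z$ is $|u|_\T$, the mean
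over a finite set $U$ is $\E_U$, and $\log$ is to base $2$. The letter $C$
denotes absolute constants, which may change from line to line.

A \emph{box} is a product $\Z_{N_1}\times\cdots\times\Z_{N_d}$ with $N_i\geq1$.
A \emph{coset of index $\mu$} is a set $x^0+\Lambda\subset\Z^d$, where $\Lambda$
is a subgroup of index $\mu$; it is encoded by $x^0$ and a basis of $\Lambda$.
Sums, intersections and duals of lattices are computed in polynomial time
through Hermite normal forms.

All algorithms are deterministic, and time means bit operations. The letter $L$
is the binary length of the input at hand, and $\poly$ is a polynomial of
absolute degree. To compute a number \emph{to $b$ bits} is to compute it with
absolute error at most $2^{-b}$.

\begin{definition}
For $d,\mu\geq1$ put $s:=2+(\log\mu)/d$ and $\Psi(d,\mu):=(s\log s)^d$.
\end{definition}

We use the elementary inequalities
\begin{equation}\label{elem}
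\binom Nr\leq\Bigl(\frac{eN}r\Bigr)^r,\qquad
\Bigl(a+\frac xr\Bigr)^r\leq a^re^x\quad(a\geq1,\ x\geq0),
\end{equation}
and the estimate
\begin{equation}\label{stable}
\Psi(d',\mu')\leq(12s\log s)^{d'}N^2\qquad
\text{if } d'\geq d,\ N\geq1,\ \mu'\leq\mu^4N.
\end{equation}
To see (\ref{stable}), put $\eta=1+(\log N)/(8d')$ and $s'=2+(\log\mu')/d'$.
Then $s'\leq4s\eta$, $\log s'\leq3\eta\log s$ and $\eta^{d'}\leq N$.

\subsection{The formula of Lasserre and Zeron}\label{sec-LZ}
A \emph{basis} is a set $\sigma$ of $m$ column indices such that the submatrix
$A_\sigma$ is invertible. Put $\mu_\sigma=|\det A_\sigma|$, and let
$A_{\not\sigma}$ consist of the other $d$ columns. The cones $A_\sigma\R_+^m$
subdivide $A\R_+^n$, and the open cells of their common refinement are the
\emph{chambers}. For a chamber $\gamma$, let $\B$ be the set of bases whose cone
contains $\gamma$.

The solution of $Ax=y$ with nonbasic coordinates $x_1,\ldots,x_d$ has the form
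$V_\sigma+\sum_kx_kg_{\sigma,k}$, with $V_\sigma,g_{\sigma,k}\in\Q^n$. By
Cramer's rule, each entry of $\mu_\sigma g_{\sigma,k}$ is zero or, up to sign,
an $m\times m$ minor of $A$. The set
\[
X_\sigma:=\{x\in\Z^d\,|\,A_\sigma^{-1}(y-A_{\not\sigma}x)\in\Z^m\}
\]
is a fibre of a homomorphism to $\Z^m/A_\sigma\Z^m$. So it is empty or a coset
of index at most $\mu_\sigma$.

\begin{theorem}[{\cite[Theorem 2]{LZ}}]\label{thLZ}
Let $y\in\Z^m\cap\overline\gamma$ and $z_k=\exp\omega_k$ with $\|z\|<1$. Put
$\lambda_{\sigma,k}=\omega\cdot g_{\sigma,k}$. If no denominator vanishes, then
\begin{equation}\label{LZ}
h(y;z)=\sum_{\sigma\in\B}
\frac{\exp(\omega\cdot V_\sigma)}{\prod_{k=1}^d\bigl(1-\exp(\mu_\sigma\lambda_{\sigma,k})\bigr)}
\sum_{x\in X_\sigma\cap\Z_{\mu_\sigma}^d}\exp(\lambda_\sigma\cdot x).
\end{equation}
\end{theorem}

If $\om(y)$ is empty then $h=0$. Otherwise, linear programming finds a feasible
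basis $\sigma_0$. We take for $\gamma$ the chamber that contains
$y+A_{\sigma_0}(\epsilon,\ldots,\epsilon^m)'$ for small $\epsilon>0$. Then $\B$
is the vertex set of the perturbed simple polyhedron, and lexicographic pivoting
lists it in time $|\B|\,\poly(L)$; see \cite{AF}. Note that $V_\sigma\geq0$ for
$\sigma\in\B$.

\section{Counting in a box: A dual approach}

The inner sum in (\ref{LZ}) runs over the points of a coset in a box. In this
section we count such points.

\subsection{Gaussian sums via duplication}
For a coset $Y\subset\Z^r$ and $\alpha,\beta\in\R^r$ with $\alpha>0$, define the
\emph{Gaussian sum}
\[
\theta(Y;\alpha,\beta):=\sum_{x\in Y}\exp\Bigl(-\pi\sum_i(\alpha_ix_i+\beta_i)^2\Bigr).
\]
We use the theorem of Micciancio and Voulgaris \cite{MV}: a shortest point of a
translate of a rational lattice in $\Q^r$ can be found deterministically in time
$2^{O(r)}\poly(L)$.

\begin{lemma}\label{theta}
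For rational $\alpha,\beta$, the sum $\theta(Y;\alpha,\beta)$ can be computed to
$b$ bits in time $2^{O(r)}\poly(L,b)$. The same holds for real $\alpha,\beta$
with $\alpha_i^{\pm1},|\beta_i|\leq2^{\poly(L)}$ that can be computed to any
precision in polynomial time.
\end{lemma}

\begin{proof}
Put $\rho_k(Z)=\sum_{x\in Z}\exp(-\pi2^k|x|^2)$, with the Euclidean norm. For
rational data, $\theta=\rho_0(p+\mathcal L)$ with a rational lattice
$\mathcal L$ and a rational vector $p$. Since
$\theta\leq\prod_i(1+1/\alpha_i)$, it suffices to reach relative error $2^{-b'}$
for some $b'=\poly(L,b)$.

Let $\mathcal F$ be the family of the at most $2^{r+1}$ sets $w+\mathcal L$ and
$p+w+\mathcal L$, with $w\in\frac12\mathcal L/\mathcal L$. For
$Z\in\mathcal F$, the map $(x,x')\mapsto(\frac{x+x'}2,\frac{x-x'}2)$ is a
bijection from $Z\times Z$ onto the disjoint union of the sets
$(Z+w)\times(\mathcal L+w)$. The parallelogram law gives
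\begin{equation}\label{dup}
\rho_k(Z)=\Bigl(\sum_{w\in\frac12\mathcal L/\mathcal L}
\rho_{k+1}(Z+w)\,\rho_{k+1}(\mathcal L+w)\Bigr)^{1/2}.
\end{equation}
All terms are positive. So if $\rho_{k+1}$ is known on $\mathcal F$ within a
factor $e^{\pm\epsilon}$, then (\ref{dup}) gives $\rho_k$ on $\mathcal F$ within
the same factor.

It remains to start the recursion. Choose an integer $D$ of polynomial length
such that every $Z\in\mathcal F$ lies in $D^{-1}\Z^r$. Let $\nu/D^2$ be the
minimum of $|x|^2$ on $Z$, attained at $N_Z$ points. Two distinct minimizers are
incongruent modulo $2\mathcal L$, since otherwise their midpoint would be a
shorter point of $Z$. Hence we find $\nu$ and $N_Z$ by applying \cite{MV} to the
$2^r$ classes of $Z$ modulo $2\mathcal L$. For $i\geq1$, at most
$(2\nu+2i+1)^r\leq(2\nu+3)^{ri}$ points satisfy $|x|^2=(\nu+i)/D^2$. Therefore
\[
\rho_K(Z)=N_Ze^{-\pi2^K\nu/D^2}(1+\epsilon),\qquad
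0\leq\epsilon\leq\sum_{i\geq1}\Bigl((2\nu+3)^re^{-\pi2^K/D^2}\Bigr)^i .
\]
Some $K=\poly(L,b)$ makes $\epsilon\leq2^{-b'-2}$. Now apply (\ref{dup}) for
$k=K-1,\ldots,0$ in floating point arithmetic. The exponents have polynomial
length. There are $O(4^rK)$ operations, all on positive numbers, so mantissas of
polynomial length suffice.

For real data, the partial derivatives of $\theta$ in $\alpha$ and $\beta$ are
at most $2^{\poly(L)}$ in the stated range, by comparison with the sum over
$\Z^r$. So we may round $\alpha$ and $\beta$ to $\poly(L,b)$ bits.
\end{proof}

\subsection{Integrality via an auxiliary prime}
Fix a coset $X=x^0+\Lambda\subset\Z^d$ of index $\mu$, a box
$Q=\prod_{i=1}^d\Z_{N_i}$, and a prime $\ell\nmid\mu$. We add a coordinate with
index $0$ and put $r:=d+1$. Let
\begin{equation}\label{q}
q:=\text{the least power of $\ell$ with }q\geq2^{18r+5}\ell^5\mu^2,
\qquad N_0:=q/\ell .
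\end{equation}
A \emph{multiplier} is a vector $c\in\Z_q^d$ with all $c_i\equiv1\pmod\ell$.
Given $c$, put
\[
Y_N:=\{(x_0,x)\in\Z\times X\,|\,x_0+c\cdot x\equiv0 \bmod N\}.
\]
For summable $f:\Z^r\to\C$ define
\[
\mathcal S(f):=\ell\sum_{x\in Y_q}f(x)-\sum_{x\in Y_{q/\ell}}f(x).
\]
Let $\chi$ be the indicator function of $\Z_{N_0}\times Q$. For each
$x\in X\cap Q$ there is exactly one $x_0\in\Z_{N_0}$ with
$(x_0,x)\in Y_{q/\ell}$. Hence
\begin{equation}\label{cong}
\mathcal S(\chi)\in\Z\qquad\text{and}\qquad
\mathcal S(\chi)\equiv-|X\cap Q|\pmod\ell .
\end{equation}

We next write $\mathcal S$ in dual form. Let
$\hat f(u)=\sum_xf(x)\ee(x\cdot u)$ for $u\in\T^r$. Let $H\subset\T^r$ be a
finite group and $H_0$ a subgroup of index $\ell$, with annihilators
$H^\perp,H_0^\perp\subset\Z^r$. Orthogonality of characters gives, for
$\xi\in\Z^r$,
\begin{equation}\label{orth}
(\ell-1)\E_{u\in H\setminus H_0}\ee(-\xi\cdot u)\hat f(u)
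=\ell\sum_{x\in\xi+H^\perp}f(x)-\sum_{x\in\xi+H_0^\perp}f(x).
\end{equation}
Let $\Gamma=\Lambda^*/\Z^d\subset\T^d$, a group of order $\mu$, and take
\begin{equation}\label{H}
H=\{(a/q,\;v+ac/q)\,|\,a\in\Z_q,\ v\in\Gamma\}.
\end{equation}
Let $H_0$ be the subgroup on which $\ell\mid a$, and put $U:=H\setminus H_0$.
With $\xi=(-c\cdot x^0,x^0)$ we have $\xi+H^\perp=Y_q$ and
$\xi+H_0^\perp=Y_{q/\ell}$. Thus
\begin{equation}\label{bound}
|\mathcal S(f)|\leq\ell\,\E_{u\in U}|\hat f(u)| .
\end{equation}
So we only need to approximate $\hat\chi$ on $U$.

\subsection{Choice of the multiplier}
The function $\hat\chi$ can be large where $P(u):=\prod_{i=0}^d|u_i|_\T$ is
small. A suitable multiplier keeps $U$ away from that region. Put
\[
t:=\lfloor\log(q/\ell)\rfloor,\qquad
\I:=\{j\in\N^r\,|\,|j|\leq2t\},\qquad |j|:=\textstyle\sum_ij_i .
\]

\begin{proposition}\label{mult}
In time $2^{O(r)}|\I|\,\poly(L,\ell)$ one can find a multiplier such that
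\[
\min_{u\in U}P(u)\geq2^{-r-2t}\qquad\text{and}\qquad
\E_{u\in U}\frac1{P(u)}\leq2\ell\,93^r|\I| .
\]
\end{proposition}

\begin{proof}
For $j\in\N$ and $u\in\T$, Poisson summation gives
\[
W_j(u):=\sum_{x\in\Z}e^{-\pi x^2/4^j}\ee(xu)=2^j\sum_{p\in\Z}e^{-\pi4^j(u+p)^2}>0 .
\]
For $u\in\T^r$ put $\Phi(u)=\sum_{j\in\I}\prod_iW_{j_i}(u_i)$. Then
\begin{equation}\label{major}
\Phi(u)\geq e^{-\pi r}2^{|j|}\qquad
\text{if $j\in\I$ and $|u_i|_\T\leq2^{-j_i}$ for all $i$.}
\end{equation}

\emph{Step 1: a random multiplier.} The mean of $W_j$ on a coset
$\beta+\frac1N\Z$ in $\T$ equals $\lambda\sum_pe^{-\pi\lambda^2(p+N\beta)^2}$,
where $\lambda=2^j/N$. The sum over $\Z$ of a nonnegative unimodal function is at
most its integral plus its largest term. So this mean is at most
$1+\lambda\exp(-\pi\lambda^2|N\beta|_\T^2)$. As $xe^{-\pi x^2}\leq1/4$, it is
\begin{equation}\label{mean}
\text{at most $2$ if $2^j\leq N$,}\qquad
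\text{at most $\ell$ if $|N\beta|_\T\geq1/\ell$.}
\end{equation}

Choose uniformly and independently a multiplier $c$, a unit $a$ modulo $q$, and
$v\in\Gamma$. Let $u=(a/q,v+ac/q)$. Fix $j\in\I$; at most one $j_i$ exceeds $t$.
We bound the mean of $\prod_iW_{j_i}(u_i)$ by averaging over $c$, $v$ and $a$ in
turn.

Given $(a,v)$, the coordinates $u_1,\ldots,u_d$ are independent, and each is
uniform on a coset of $\frac\ell q\Z$. By (\ref{mean}), each index $i\geq1$ with
$j_i\leq t$ contributes a factor at most $2$.

Suppose that $j_i>t$ for some $i\geq1$. The coordinate $v_i$ is uniform on a
subgroup of $\T$ whose order $\mu_i$ divides $\mu$. Given $a$, the coordinate
$u_i$ is therefore uniform on $a/q+\frac1N\Z$ with $N=\mu_iq/\ell$. Since
$|Na/q|_\T=|a\mu_i/\ell|_\T\geq1/\ell$, this index contributes at most $\ell$.

Finally, given $a$ modulo $\ell$, the coordinate $u_0$ is uniform on
$a/q+\frac\ell q\Z$. It contributes at most $2$ if $j_0\leq t$, and at most
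$\ell$ in any case. Altogether, the mean of $\Phi(u)$ is at most $2^r\ell|\I|$.

\emph{Step 2: conditional means.} Fix the lowest $k_i\geq1$ digits of each $c_i$
in base $\ell$, and let $c^*$ be the resulting truncated vector. Conditionally,
$u$ is uniform on the set $H\setminus H_0$ obtained from (\ref{H}) on replacing
$c$ by $c^*$ and $\Gamma$ by $\Gamma+\bigoplus_i(\ell^{k_i}/q)\Z$. By
(\ref{orth}) with $\xi=0$, the conditional mean of $\Phi$ is a combination of
$2|\I|$ Gaussian sums. Lemma~\ref{theta} computes it.

Choose the fewer than $d\log q$ remaining digits one at a time, each time
minimizing the computed conditional mean. With errors at most $1/(2d\log q)$, we
obtain in the stated time a multiplier with
\begin{equation}\label{phi}
\E_U\Phi\leq2^r\ell|\I|+1\leq2^{r+1}\ell|\I| .
\end{equation}

\emph{Step 3: conclusion.} We have
$|\I|=\binom{2t+r}r\leq8^r(9/8)^{2t+r}\leq9^r2^{t/2}$ and
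$|U|<2^{t+1}\ell\mu$. Also $2^{t/2}>4\ell^2\mu\,2^{9r}$ by (\ref{q}). So every
$u\in U$ satisfies
\[
\Phi(u)\leq|U|\,\E_U\Phi<4\ell^2\mu\,18^r2^{3t/2}<(18/512)^r4^t<e^{-\pi r}4^t .
\]
Hence the condition in (\ref{major}) holds for no $j$ with $|j|=2t$. It follows
that the numbers $j_i=\lfloor-\log|u_i|_\T\rfloor$ are finite and that
$|j|<2t$. Using (\ref{major}) for this $j$,
\[
1/P(u)\leq2^{r+|j|}\leq\min\{2^{r+2t},\,(2e^\pi)^r\Phi(u)\}.
\]
Both assertions now follow from (\ref{phi}) and $4e^\pi<93$.
\end{proof}

\subsection{Expansion via sparse grids}
Let
\[
\phi(x):=\frac{e^{-\pi(x-1)^2}-e^{-\pi(x+1)^2}}\kappa,\qquad
\kappa:=4\pi e^{-\pi}\int_0^1e^{\pi a^2}\,da .
\]
This function is odd and $\int_0^\infty\phi(x)\,dx/x=1/2$. Indeed, the
derivative in $a$ of $\int_0^\infty e^{-\pi x^2}\sinh(2\pi ax)\,dx/x$ is
$\pi e^{\pi a^2}$. For $x\in\Z$ and $u\in\T\setminus\{0\}$ put
\[
f_\tau(x):=\phi\bigl(e^{-\tau}(x+\tfrac12)\bigr),\qquad
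G(\tau,u):=\hat f_\tau(u),\qquad F(u):=\frac1{1-\ee(u)} .
\]

\begin{definition}\label{grid}
Given integers $B\geq r$ and $M\geq0$, put $J=M+4B$. The \emph{grid}
$\mathcal N$ is the set of $(k,j)\in\N^r\times\Z^r$ with
\[
\sum_i2^{k_i}\leq B\qquad\text{and}\qquad\sum_i2^{-k_i}|j_i|\leq J .
\]
The pair $(k,j)$ has \emph{node} $\tau(k,j)=(2^{-k_i}j_i)_i$ and \emph{weight}
$w(k,j)=\prod_i\epsilon(k_i,j_i)2^{-k_i}$. Here $\epsilon(k_i,j_i)=-1$ if
$k_i\geq1$ and $j_i$ is even, and $\epsilon(k_i,j_i)=1$ otherwise.
\end{definition}

\begin{lemma}\label{quad}
There is an absolute constant $C_1\geq1$ such that, if $P(u)\geq e^{-M}$,
\[
\Bigl|\prod_iF(u_i)-\sum_{(k,j)\in\mathcal N}w(k,j)\prod_iG(2^{-k_i}j_i,u_i)\Bigr|
\leq\frac{C_1^r\,e^{-B}}{P(u)} .
\]
Moreover $|\mathcal N|\leq2^r\binom{J+r}r\binom{2B}r$.
\end{lemma}

\begin{proof}
We first work in one variable. Let $\delta=|u|_\T>0$. The function $G(\tau,u)$
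is holomorphic in $\tau$ for $|\Im\tau|<\pi/4$. Let $|\Im\tau|\leq1/2$ and
$\lambda=e^{\Re\tau}$. Since $\cos1>0$, the function
$x\mapsto\phi(e^{-\ii\Im\tau}x)$ and its second derivative are at most
$Ce^{-|x|}$ in modulus on $\R$. Writing $\nabla f(x)=f(x)-f(x-1)$, we get
\begin{equation}\label{l1}
\sum_x|f_\tau(x)|\leq C\sum_xe^{-|x+1/2|/\lambda}\leq C\lambda,\qquad
\sum_x|\nabla^2f_\tau(x)|\leq C/\lambda .
\end{equation}
The transform of $\nabla^2f_\tau$ is $(1-\ee(u))^2G(\tau,u)$, and
$|1-\ee(u)|\geq4\delta$. Hence
\begin{equation}\label{G}
|G(\tau,u)|\leq C\min\{\lambda,\ \lambda^{-1}\delta^{-2}\}
=C\delta^{-1}e^{-|\Re\tau+\ln\delta|}.
\end{equation}

The integral $\int_\R f_\tau(x)\,d\tau$ equals $\frac12$ for $x\geq0$ and
$-\frac12$ for $x<0$. The second difference of this step function has transform
$1-\ee(u)$. By (\ref{l1}) we may integrate the series for the transform of
$\nabla^2f_\tau$ term by term. This gives $\int_\R G(\tau,u)\,d\tau=F(u)$.

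Let $T_k=2^{-k}\sum_{j\in\Z}G(2^{-k}j,u)$. By Poisson summation,
\[
T_k-F(u)=\sum_{p\neq0}\int_\R G(\tau,u)\,\ee(-2^kp\tau)\,d\tau .
\]
Moving each line of integration to $\Im\tau=\pm1/2$ and using (\ref{G}) shows
that $|T_k-F(u)|\leq C\delta^{-1}e^{-\pi2^k}$. Put $D_0=T_0$ and
$D_k=T_k-T_{k-1}$. Then $D_k(u)=2^{-k}\sum_j\epsilon(k,j)G(2^{-k}j,u)$, and
since $\pi/2>1$,
\begin{equation}\label{D}
F(u)=\sum_{k\geq0}D_k(u),\qquad\sum_{k\geq0}e^{2^k}|D_k(u)|\leq C\delta^{-1}.
\end{equation}
Also, (\ref{G}) and $|\tau|\leq|\tau+\ln\delta|+\ln(1/\delta)$ give, for each
$k$,
\begin{equation}\label{tail}
2^{-k}\sum_{\tau\in2^{-k}\Z}e^{|\tau|/2}|G(\tau,u)|\leq C\delta^{-3/2}.
\end{equation}

Now expand $\prod_iF(u_i)=\sum_{k\in\N^r}\prod_iD_{k_i}(u_i)$. By (\ref{D}), the
terms with $\sum_i2^{k_i}>B$ contribute at most $C^re^{-B}/P(u)$. There remain
at most $\binom Br\leq2^B$ vectors $k$. For each of them, by (\ref{tail}), the
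nodes with $\sum_i|\tau_i|>J$ contribute at most
\[
C^re^{-J/2}P(u)^{-3/2}\leq C^re^{-2B}/P(u).
\]
This proves the error bound.

For fixed $k$, a node is determined by the signs, the integer parts and the
fractional parts of its coordinates. This gives at most
$2^r\binom{J+r}r\prod_i2^{k_i}$ nodes. The sets
$\prod_i[2^{k_i},2^{k_i+1})\cap\Z^r$ are disjoint, and for the retained $k$ they
consist of positive vectors with sum at most $2B$. Hence
$\sum_k\prod_i2^{k_i}\leq\binom{2B}r$.
\end{proof}

\subsection{The explicit formula}
For $\tau\in\R^r$ define
\[
\Theta(\tau):=\mathcal S\Bigl(x\mapsto\prod_{i=0}^d
\bigl(f_{\tau_i}(x_i)-f_{\tau_i}(x_i-N_i)\bigr)\Bigr).
\]
This is an explicit combination of $2\cdot4^r$ Gaussian sums in dimension $r$.

\begin{theorem}\label{box}
Let $X\subset\Z^d$ be a coset of index $\mu$, let $Q$ be a box, and let
$\ell\nmid\mu$ be prime. Take the multiplier of Proposition~\ref{mult}, and the
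grid $\mathcal N$ with
\[
M=r+2t,\qquad B=\bigl\lceil\ln\bigl(8\ell^2(186\,C_1)^r|\I|\bigr)\bigr\rceil .
\]
Then $|\mathcal N|\leq(Cs\log s)^{d+1}\ell^2$, and
\begin{equation}\label{formula}
\sum_{(k,j)\in\mathcal N}w(k,j)\,\Theta(\tau(k,j))
\end{equation}
lies within $1/4$ of an integer congruent to $-|X\cap Q|$ modulo $\ell$.
Consequently $|X\cap Q|$ can be computed in time $C^d\,\Psi(d,\mu)\,\poly(L)$.
\end{theorem}

\begin{proof}
For $u\in U$ we have $\hat\chi(u)=\prod_i(1-\ee(N_iu_i))F(u_i)$. The function
defining $\Theta(\tau)$ has transform $\prod_i(1-\ee(N_iu_i))G(\tau_i,u_i)$. By
Proposition~\ref{mult}, $P\geq e^{-M}$ on $U$. So (\ref{bound}),
Lemma~\ref{quad} and Proposition~\ref{mult} show that (\ref{formula}) differs
from $\mathcal S(\chi)$ by at most
\[
\ell\cdot2^r\cdot C_1^re^{-B}\cdot2\ell\,93^r|\I|\leq1/4 .
\]
The congruence is (\ref{cong}).

By (\ref{q}), $t\leq C(rs+\ln\ell)$, so (\ref{elem}) gives
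$|\I|\leq(Cs)^r\ell$. Hence
\[
B\leq C(r\log s+\ln\ell),\qquad J\leq C(rs+\ln\ell).
\]
Using (\ref{elem}) again, $\binom{J+r}r\leq(Cs)^r\ell$ and
$\binom{2B}r\leq(C\log s)^r\ell$. This bounds $|\mathcal N|$.

The count is obtained as follows.

\smallskip\noindent
{\bf Input:} $X$ and $Q$.\qquad {\bf Output:} $|X\cap Q|$.\\
Take the smallest primes not dividing $\mu$ until their product exceeds $|Q|$.
For each such prime $\ell$:

$\bullet$ Compute the multiplier of Proposition~\ref{mult}.

$\bullet$ Evaluate (\ref{formula}) within $1/8$ by Lemma~\ref{theta}. Round it
to the nearest integer and change the sign, to get $|X\cap Q|$ modulo $\ell$.

\noindent
Combine the residues by the Chinese remainder theorem.

\smallskip
These primes are at most $\poly(L)$, and so are $s$, $J$ and
$\log|\mathcal N|$. Thus Lemma~\ref{theta} applies at every node, with
polynomial precision. The total time is
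$(Cs\log s)^{d+1}\poly(L)\leq C^d\Psi(d,\mu)\poly(L)$.
\end{proof}

\section{Computing $h(y;z)$: A primal approach}

To evaluate the inner sums in (\ref{LZ}), we pass from counts to moments, and
from moments to exponential sums.

\begin{lemma}\label{moments}
Let $X\subset\Z^d$ be a coset of index $\mu$, let $Q$ be a box, and let
$g,g'\in\Q^d$ and $k,k'\in\N$. Then
$\sum_{x\in X\cap Q}(g\cdot x)^k(g'\cdot x)^{k'}$ can be computed exactly in
time $C^d\Psi(d,\mu)\poly(L,k,k')$.
\end{lemma}

\begin{proof}
Clear denominators, so that $g,g'\in\Z^d$. The sum is then an integer of length
$\poly(L,k,k')$, and it is determined by its residues modulo the primes
$p\leq\poly(L,k,k')$. For each such $p$, split $X$ according to the values of
$g\cdot x$ and $g'\cdot x$ modulo $p$. This gives at most $p^2$ cosets, of index
at most $p^2\mu$, and on each the summand is constant modulo $p$. Count their
points in $Q$ by Theorem~\ref{box}. By (\ref{stable}),
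$\Psi(d,p^2\mu)\leq12^dp^4\Psi(d,\mu)$.
\end{proof}

\begin{proposition}\label{expsum}
Let $X\subset\Z^d$ be a coset of index at most $\mu$, and let
$\alpha,\beta\in\Q^d$ with $\alpha\geq0$. Then
\[
\sum_{x\in X\cap\Z_\mu^d}e^{-\alpha\cdot x}\,\ee(\beta\cdot x)
\]
can be computed to $b$ bits in time $C^d\Psi(d,\mu)\poly(L,b)$.
\end{proposition}

\begin{proof}
Two new coordinates will make the exponent small. Put
\[
N=d\mu,\quad K=b+2+\lceil d\log\mu\rceil,\quad
a_i=\lfloor N\min\{\alpha_i,K\}\rfloor,\quad a_i'=\lfloor N\beta_i\rfloor .
\]
Let $Q'=\Z_\mu^d\times\Z_{NK}\times\Z_N$ and
\[
X'=\{(x,x',x'')\in X\times\Z^2\,|\,x'\equiv a\cdot x\bmod N^2K,\ \
x''\equiv a'\cdot x\bmod N\}.
\]
This is a coset of index at most $\mu^4d^3K$ in $\Z^{d+2}$.

On $\Z_\mu^d$ we have $0\leq a\cdot x<N^2K$. So $X'\cap Q'$ projects bijectively
onto the set of $x\in X\cap\Z_\mu^d$ with $a\cdot x<NK$. Every other $x$ in the
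sum has $\alpha\cdot x\geq K$, so its term has modulus at most $e^{-K}$.

On $X'\cap Q'$, we have $x_i=0$ whenever $\alpha_i\geq K$. For the other indices
$\alpha_i<(a_i+1)/N$. Hence $0\leq\alpha\cdot x\leq K+1$. The term of $x$ equals
$\exp\zeta$, where
\[
\zeta=-\alpha\cdot x+2\pi\ii\Bigl(\frac{x''}N+\Bigl(\beta-\frac{a'}N\Bigr)\cdot x\Bigr),
\qquad\Re\zeta\leq0,\quad|\zeta|\leq K+14 .
\]
The Taylor polynomial of degree $D=6(K+14)$ approximates $\exp\zeta$ within
$|\zeta|^{D+1}/(D+1)!\leq2^{-D}\leq e^{-K}$. The total error is thus at most
$\mu^de^{-K}\leq2^{-b-2}$.

The sum of this polynomial over $X'\cap Q'$ is a combination of $O(D^2)$ mixed
moments of two rational linear forms. The coefficients are rational multiples of
powers of $2\pi\ii$. Lemma~\ref{moments} computes the moments exactly, and we
evaluate the combination to $b+1$ bits. Finally, (\ref{stable}) gives
$\Psi(d+2,\mu^4d^3K)\leq12^d\Psi(d,\mu)\poly(L,b)$.
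\end{proof}

\begin{theorem}\label{main}
Let $A\in\Z^{m\times n}$ have rank $m<n$, let $d=n-m$ and $y\in\Z^m$, and
suppose that $\om(y)\neq\emptyset$. Let $\B$ be the set of bases in
Section~\ref{sec-LZ}. For every $z\in\Q[\ii]^n$ with $\|z\|<1$, the value
$h(y;z)$ can be computed deterministically to $b$ bits in time
\begin{equation}\label{time}
\poly(L,b)\sum_{\sigma\in\B}(Cs_\sigma\log s_\sigma)^d,\qquad
s_\sigma=2+\frac{\log\mu_\sigma}d ,
\end{equation}
where $L$ is the length of $(A,y,z)$. If $\om(y)$ is bounded, then
$|\om(y)\cap\Z^n|$ can be computed exactly in the same time, with $b=1$ and $L$
the length of $(A,y)$.
\end{theorem}

\begin{proof}
We first move $z$ away from the poles of (\ref{LZ}). The series (\ref{h}) has
coefficients $0$ and $1$. So on the polydisc of radius $\rho<1$, its partial
derivatives are at most $(1-\rho)^{-n-1}$ in modulus. As
$1-\|z\|\geq2^{-\poly(L)}$, we may replace $z$ by any point within a suitable
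distance $2^{-\poly(L,b)}$, at the price of an error $2^{-b-1}$.

Use Hadamard's inequality to choose an integer $R$ of polynomial length that
exceeds the absolute value of every $m\times m$ minor of $A$. Take the new point
in the form $z_k=\exp\omega_k$, with
\[
\omega_k=-\epsilon(p_k+R^{-k})+2\pi\ii\beta_k,\qquad p_k\in\N,\quad\beta_k\in\Q .
\]
Here $\epsilon>0$ is a sufficiently small rational number, and all data have
length $\poly(L,b)$. If $g\in\Z^n$ is nonzero and all $|g_k|<R$, then
$\sum_kg_kR^{-k}$ is a nonzero multiple of $R^{-n}$, of absolute value less than
$1$. Hence $|\Re(\omega\cdot g)|\geq\epsilon R^{-n}$. Taking
$g=\mu_\sigma g_{\sigma,k}$, we obtain
\begin{equation}\label{gap}
|\Re(\mu_\sigma\lambda_{\sigma,k})|\geq\epsilon R^{-n}
\qquad\text{for all $\sigma$ and $k$.}
\end{equation}
In particular Theorem~\ref{thLZ} applies.

Fix $\sigma\in\B$ with $X_\sigma\neq\emptyset$, and drop the index $\sigma$. For
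each $k$ with $\Re\lambda_k>0$, use the identity
\[
\frac{e^{\lambda_kx_k}}{1-e^{\mu\lambda_k}}
=-e^{-\lambda_k}\,\frac{e^{-\lambda_k(\mu-1-x_k)}}{1-e^{-\mu\lambda_k}} .
\]
The substitution $x_k\mapsto\mu-1-x_k$ preserves $\Z_\mu^d$, and it maps a coset
to a coset of the same index. The contribution of $\sigma$ becomes a sum as in
Proposition~\ref{expsum}, times an explicit factor. Since $V_\sigma\geq0$ and
$\Re\omega<0$, (\ref{gap}) bounds the modulus of this factor by
$(1-\exp(-\epsilon R^{-n}))^{-d}\leq2^{\poly(L,b)}$. The factor can be computed
to any precision in polynomial time. The sum has modulus at most $\mu^d$, and
$|\B|\leq2^n$. So it suffices to compute each factor and each sum to
$\poly(L,b)$ bits. Proposition~\ref{expsum} now gives (\ref{time}).

If $\om(y)$ is bounded, choose an integer $R'\geq1$ of polynomial length such
that $\sum_kx_k\leq R'$ on $\om(y)$. Put $z_k=1-1/(4R'(R'+1)^n)$ for all $k$.
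Then $0\leq h(y;1)-h(y;z)\leq1/4$. Computing $h(y;z)$ to $3$ bits and rounding
gives the count.
\end{proof}

\begin{corollary}\label{cor}
Let $\Delta=\max_{\sigma\in\B}\mu_\sigma$ and $0<\varepsilon\leq1$. The time in
Theorem~\ref{main} is at most $|\B|\,\poly(L,b)$ times each of
\[
\Bigl(\frac C\varepsilon\log\frac2\varepsilon\Bigr)^d\Delta^\varepsilon
\qquad\text{and}\qquad(C\log2\Delta)^d .
\]
\end{corollary}

\begin{proof}
Let $s=2+(\log\Delta)/d$ and $x=\varepsilon s$. Then
\[
s\log s\leq\varepsilon^{-1}x(1+x)\log(2/\varepsilon)
\leq C\varepsilon^{-1}\log(2/\varepsilon)\,2^{\varepsilon(s-2)},
\]
and $2^{\varepsilon(s-2)d}=\Delta^\varepsilon$. This is the first bound. If
$\log\Delta\leq d$, then $\Psi(d,\Delta)\leq5^d$. Otherwise $sd\leq3\log\Delta$,
and the inequality $(\ln s)^d\leq d!\,s$ gives
$\Psi(d,\Delta)\leq(5\log\Delta)^ds$. The factor $s$ is polynomial in $L$.
\end{proof}

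\noindent
\textbf{Example:} Take $m=1$ and positive integers $a_1,\ldots,a_n\leq2^{\beta n}$,
with $\beta\geq2$. There are $n$ bases, with determinants $a_1,\ldots,a_n$. So
for any $y$, the solutions $x\in\N^n$ of $a_1x_1+\cdots+a_nx_n=y$ are counted in
time $(C\beta\log\beta)^n\poly(L)$. The bound of \cite{KGM} is
$2^{\beta n}\poly(L)$.

\begin{thebibliography}{99}

\bibitem{ADRS} D. Aggarwal, D. Dadush, O. Regev and N. Stephens-Davidowitz,
Solving the shortest vector problem in $2^n$ time via discrete Gaussian
sampling, Proc. STOC 2015.

\bibitem{AF} D. Avis and K. Fukuda, A pivoting algorithm for convex hulls and
vertex enumeration of arrangements and polyhedra, Discrete Comput. Geom. 8
(1992), 295--313.

\bibitem{barvinok} A. I. Barvinok, A polynomial time algorithm for counting
integral points in polyhedra when the dimension is fixed, Math. Oper. Res. 19
(1994), 769--779.

\bibitem{BP} A. I. Barvinok and J. E. Pommersheim, An algorithmic theory of
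lattice points in polyhedra, MSRI Publ. 38 (1999), 91--147.

\bibitem{BCG} N. Bergeron, P. Charollois and L. E. Garc\'{\i}a, Transgressions
of the Euler class and Eisenstein cohomology of $\mathrm{GL}_N(\Z)$, Jpn. J.
Math. 15 (2020).

\bibitem{BM} G. Beylkin and L. Monz\'on, On approximation of functions by
exponential sums, Appl. Comput. Harmon. Anal. 19 (2005).

\bibitem{brion} M. Brion, Points entiers dans les poly\`edres convexes, Ann.
Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.

\bibitem{BV} M. Brion and M. Vergne, Residue formulae, vector partition
functions and lattice points in rational polytopes, J. Amer. Math. Soc. 10
(1997), 797--833.

\bibitem{CN} P. Cassou-Nogu\`es, Valeurs aux entiers n\'egatifs des fonctions
z\^eta et fonctions z\^eta $p$-adiques, Invent. Math. 51 (1979).

\bibitem{CD} P. Charollois and S. Dasgupta, Integral Eisenstein cocycles on
$\mathrm{GL}_n$, I, Camb. J. Math. 2 (2014).

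\bibitem{dadush} D. Dadush, A. D\"urr, T. Hamm, J. Schmidt and
K. W\c{e}grzycki, A simple algorithm for counting solutions to integer programs,
arXiv:2610.19200.

\bibitem{DR} R. Diaz and S. Robins, The Ehrhart polynomial of a lattice
polytope, Ann. of Math. 145 (1997).

\bibitem{EK} N. D. Elkies and J. Kieffer, Fast evaluation of Riemann theta
functions in any dimension, arXiv:2505.22382.

\bibitem{GMZ} D. Gribanov, D. Malyshev and N. Zolotykh, Faster algorithms for
sparse ILP and hypergraph multi-packing/multi-cover problems, arXiv:2201.08988.

\bibitem{KGM} N. Y. Kasyanov, D. V. Gribanov and D. S. Malyshev, Counting in
Delta-modular polyhedra: a linear-in-Delta algorithm, arXiv:2612.33159.

\bibitem{korobov} N. M. Korobov, The approximate computation of multiple
integrals, Dokl. Akad. Nauk SSSR 124 (1959).

\bibitem{LZ} J. B. Lasserre and E. S. Zeron, Simple explicit formula for
counting lattice points of polyhedra, Proc. IPCO 2007.

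\bibitem{MV} D. Micciancio and P. Voulgaris, A deterministic single exponential
time algorithm for most lattice problems based on Voronoi cell computations,
SIAM J. Comput. 42 (2013), 1364--1391.

\bibitem{SR} I. H. Sloan and A. V. Reztsov, Component-by-component construction
of good lattice rules, Math. Comp. 71 (2002).

\bibitem{smolyak} S. A. Smolyak, Quadrature and interpolation formulas for
tensor products of certain classes of functions, Dokl. Akad. Nauk SSSR 148
(1963).

\bibitem{XZ} G. Xin and Z. Zhang, Polynomial-time lattice-point counting without
Barvinok decomposition, arXiv:2608.11709.

\end{thebibliography}

\end{document}
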